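\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\title{An individual theorem for tuples of $k$-free polynomials in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{- Introduction}

A theorem of Barban-Davenport-Halberstam type measures the typical size of an error term, and so tells us what to conjecture for each single progression. Fix integers $k\geq2$ and $h_1,\dots,h_r$, and let $E_x(q,a)$ be the error in counting the $n\leq x$ with $n\equiv a\ (q)$ for which every $n+h_i$ is $k$-free. Vaughan \cite{vaughan} for $r=1$, and Parry \cite{parry} in general, showed that for large $Q$ the variance $\sum_{q\leq Q}\sum_aE_x(q,a)^2$ has a main term of size $Q^2(x/Q)^{1/k}$, up to logarithms. One therefore expects, in reduced classes,
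\begin{equation}\label{conj}
E_x(q,a)\ll x^\epsilon\left(\frac xq\right)^{1/2k}.
\end{equation}
For $r=1$ this is Montgomery's conjecture, in the form stated by Nunes \cite{nunes}. It is wide open. For squarefree numbers Hooley \cite{hooley} has the bound $(x/q)^{1/2}+q^{1/2+\epsilon}$, while Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers \cite{gmrr} obtain \eqref{conj} in mean square over $a$ for primes $q>x^{5/11+\epsilon}$.

More is known for polynomials over a finite field $\F_q$. Ramsay and Poonen (see \cite{poonen}) found the density of squarefree values of any polynomial, and Keating and Rudnick \cite{kr} found the variance for $k=2$, $r=1$ as $q\to\infty$. Over a large fixed field, Sawin \cite{sawin} obtained square-root cancellation for factorization functions of one polynomial in progressions to squarefree moduli, and Sawin and Shusterman \cite{ss} treated correlations of primes and of the M\"obius function with a power saving that shrinks as the characteristic grows. For $r\geq2$ we know of no bound for individual progressions, in either setting, with an exponent below $1/k$.

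We prove the analogue of \eqref{conj} over a fixed field of large characteristic. Call distinct $h_1,\dots,h_r\in\F_q[t]$ \emph{collinear} if
\[h_i=u+c_iv,\qquad u,v\in\F_q[t],\quad v\neq0,\quad c_i\in\F_q.\]
Every pair is collinear, and so is every tuple of constants, in particular of integers. Write $|f|=q^{\deg f}$, and for a monic irreducible $P$ let $R_P$ be the number of classes modulo $P^k$ occupied by the $h_i$. With $X=q^n$ and $H=X/|Q|$ put
\[E_X(Q,a)=\#\{f\text{ monic}:|f|=X,\ f\equiv a\ (Q),\text{ all }f+h_i\ k\text{-free}\}-H\prod_{P\nmid Q}\left(1-\frac{R_P}{|P|^k}\right).\]

\begin{theorem}
For $k\geq2$ and $r\geq1$ there is a constant $C=C(k,r)$ with the following property. Let $q$ be a power of a prime $p>k$ and let $h_1,\dots,h_r\in\F_q[t]$ be collinear. Then for every squarefree monic $Q$ with $|Q|\leq X$, and every $a$ with all $a+h_i$ coprime to $Q$,
\[E_X(Q,a)\ll_{q,k,\mathbf h}C^nH^{2/p}\Big(H^{1/2k}+H^{1/k}|Q|^{-(k-1)/2k}\Big).\]
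In particular, if $p$ is large in terms of $k,r,\epsilon$, then for all such $Q$ and $a$ with $|Q|\geq X^{1/k}$
\[E_X(Q,a)\ll_{q,k,\mathbf h}X^\epsilon\left(\frac X{|Q|}\right)^{1/2k}.\]
\end{theorem}

Thus squarefree twins $f,f+h$ have the error $X^\epsilon(X/|Q|)^{1/4}$ in every reduced class to every squarefree modulus beyond $\sqrt X$. No averaging is involved, and the field, which may be a prime field, stays fixed as $n\to\infty$. We do not reach the exponent $1/2k$ for smaller moduli, we do not treat non-collinear tuples, and we prove nothing over $\mathbb Z$.

As in \cite{sawin}, we deduce cancellation from the vanishing of cohomology, and that from the smallness of a locus of vanishing cycles. Fourier analysis deals with a generic class $a$, and the task is to pass from it to a given class. For tuples there is an obstacle at infinity: as the coefficients of $f$ grow, the $f+h_i$ acquire common repeated roots along a locus of very large dimension. Away from the roots of $Q$ we remove it by changing the variable $t$, using the classical idea of a versal unfolding. At a root of $Q$ where fewer than $p$ points meet we separate them by a blow-up in the manner of Fulton and MacPherson \cite{fm}. The remaining roots of $Q$ are few, and a linear projection of the space of classes lets us ignore them.

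Section 2 contains the dimension counts. In Section 3 we use Gauss sums to bound the number of Frobenius eigenvalues. Section 4 has the two local calculations, Section 5 the cohomological argument, and Section 6 the proof of the theorem.

Throughout, $N=\deg Q$ and $m=n-N$, so that $H=q^m$. We assume $m\geq1$ and $n>\deg u,\deg v$, the theorem being trivial otherwise. We write $\F$ for an algebraic closure of $\F_q$, $V_m$ for the space of polynomials of degree less than $m$, and $f^{[l]}$ for the $l$-th Hasse derivative. Implied constants may depend on $q,k,\mathbf h$ unless we say otherwise, and $C=C(k,r)$ may change from line to line. For $\mathbf j=(j_1,\dots,j_r)$ we always write $J=j_1+\dots+j_r$.

\section{- Counting repeated roots in arithmetic progressions}

Let $\W\subset\F$ be the set of roots of $Q$ and let $\W^+=\W\cup\{\infty\}$. Let $\B\subset V_N$ be the open set of $a$ with all $a+h_i$ coprime to $Q$. The monic $f\equiv a\ (Q)$ of degree $n$ are the $f_a+Qg$, where $f_a=Qt^m+a$ and $g\in V_m$. We compactify this progression to a projective space $\mathbb P^m$ with coordinates $(g:\lambda)$, and put
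\[y=\lambda(f_a+u)+Qg,\qquad F_i=y+\lambda c_iv,\]
so that $F_i=f+h_i$ when $\lambda=1$. No $F_i$ is zero.

We regard $y,v,F_i$ as sections of $\mathcal O(n)$ on $\mathbb P^1$. At a finite point $z$ the local coordinate is $x=t-z$. At $\infty$ it is $x=1/t$, and $y$ means $x^ny(1/x)$. Let $\omega$ be the number of distinct zeros of $v$ on $\mathbb P^1$, one of which is $\infty$. Let $\Sigma\subset\mathbb P^1$ be the set of zeros of $F_1\cdots F_r$. It avoids $\W^+$ if $\lambda\neq0$ and contains $\W^+$ if $\lambda=0$. Put
\[\nu_z=\ord_z\Big(x^{\varepsilon_z}(y'-yv'/v)\Big)\in\mathbb N_0\cup\{\infty\},\]
where $\varepsilon_z=1$ if $v(z)=0$ and $\varepsilon_z=0$ otherwise. We call $(g:\lambda)$ \emph{degenerate} if $\sum_{z\in\Sigma}\nu_z>m$.

\begin{lemma}\label{dim}
Let $a\in\B(\F)$.

(i) The set of $g\in V_m$ for which each $f_a+Qg+h_i$ has at least $j_i$ distinct roots of multiplicity at least $k$ has dimension at most
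\[\delta:=\max\big(m-(k-1)(J-r\omega),\ m/p+1\big).\]

(ii) The degenerate points of $\mathbb P^m$ form a set of dimension at most $s_1:=2m/p+2\omega+1$.
\end{lemma}

\begin{proof}
Both sets are constructible. Take a point of the set over any algebraically closed extension of $\F$, with $\lambda\in\{0,1\}$. Let $\mathbb K$ be generated over $\F$ by the coefficients of $g$ and some points of $\Sigma$ to be chosen. It suffices to bound the transcendence degree of $\mathbb K$, which is the dimension of its space of $\F$-derivations $D$. These act on polynomials through the coefficients. If $F_i=(t-z)^oG$ with $z\in\mathbb K$ and $G(z)\neq0$, then
\[Q\,Dg=(t-z)^oDG-o(t-z)^{o-1}G\,Dz.\]
Call $z$ \emph{tame} if $p\nmid o$ and \emph{wild} otherwise. At a tame point $Q\,Dg$ vanishes to order at least $o-1$, and $Dg=0$ forces $Dz=0$. At a wild point it vanishes to order at least $o\geq p$.

(i) Two of the $F_i$ share roots only at zeros of $v$, so we have at least $J-r\omega$ distinct points with $o\geq k$, none in $\W$. Give them weight $o-1$ if tame and $o$ if wild. For a chosen subset of total weight $w$ with $w'$ wild points, the derivations have dimension at most $\max(0,m-w)+w'$. If all the points together have weight at most $m$ we choose them all, and get at most $m-(k-1)(J-r\omega)$. Otherwise a minimal subset of weight at least $m$ has $w'\leq m/p+1$.

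(ii) Take integers $0\leq n_z\leq\nu_z$ $(z\in\Sigma)$ with sum $m$, such that $n_z\in\{0,\nu_z\}$ with at most one exception, and choose the points with $n_z>0$. We impose linear conditions on $D$ to make $Dg$ vanish to order $n_z$ at each of them.

Suppose first that $v(z)\neq0$. If $z\notin\W$ is tame then $\nu_z=o-1$, and no condition is needed. If $z\notin\W$ is wild then $\nu_z\geq p$, and we impose $Dz=0$; this happens at most $m/p+1$ times. If $z\in\W$ then $Dz=0$ anyway. In the last two cases $Dy/v$ vanishes at $z$ and its derivative vanishes to order at least $n_z$. So its Taylor coefficients of index at most $n_z$ are zero, except perhaps those whose index is a positive multiple of $p$. At most $n_z/p$ conditions remove these.

Now suppose $v=x^bv_1$ at $z$, with $b>0$ and $v_1$ a unit, and put $\phi=y/v_1$. Then $\nu_z=\ord(x\phi'-b\phi)$, so the coefficients of $\phi$ of index below $n_z$ vanish unless the index is $b$ modulo $p$. At most $n_z/p+2$ conditions make $Dy$ vanish to order $n_z+1$.

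After at most $s_1$ conditions, the section $Dg$ of $\mathcal O(m-1)$ has $m$ zeros. Hence $Dg=0$, and so $D=0$.
\end{proof}

\begin{lemma}\label{cong}
Let $L\geq1$. The variety of $(\xi_1,\xi_2,d_1,d_2)$ with $0\neq\xi_i\in V_L$, with $d_i$ monic of degree $J$ and coprime to $Q$, and with $\xi_1d_2^k\equiv\xi_2d_1^k\ (Q)$, has dimension at most $3+\max(J+3L/2,\ 2J+2L-N)$.
\end{lemma}

\begin{proof}
By the Lang-Weil estimate it is enough to count points over an extension with $\mathfrak q$ elements, with constants depending on anything but $\mathfrak q$. We have $(\xi_1,Q)=(\xi_2,Q)$. Dividing by this factor lowers $L$ and $N$ equally, which only improves the bound, so we assume it is $1$.

Given $\xi_1,\xi_2$, the pair $(d_1,d_2)$ lies in one of at most $k^N$ lattices $d_2\equiv\eta d_1\ (Q)$. Such a lattice has a reduced basis with degrees $b\leq N-b$. If $J\geq N-b$ it contains at most $\mathfrak q^{2J+2-N}$ pairs, and these cases contribute $\ll\mathfrak q^{2J+2L-N+2}$. Otherwise the pairs are multiples of the first basis vector, so $b\leq J$ and there are at most $\mathfrak q^{J+1-b}$ of them. The cases $b\geq L/2$ then contribute $\ll\mathfrak q^{J+3L/2+1}$. For $b<L/2$ we instead choose the basis vector first, in at most $\mathfrak q^{2b+2}$ ways. Its entries are coprime to $Q$, so $\xi_1$ determines $\xi_2$ modulo $Q$. This gives $\ll\mathfrak q^{J+b+3}(\mathfrak q^L+\mathfrak q^{2L-N})$, which is acceptable.
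\end{proof}

\section{- Gauss sums}

The next lemma turns a bound over all extensions of $\F_q$, with an unknown constant, into an explicit bound over $\F_q$. Over each field $\mu$ is the M\"obius function of that field's polynomial ring.

\begin{lemma}\label{gauss}
(i) Let $\mathcal V$ be an affine scheme over $\F_q$ given by at most $An$ equations of degree at most $A$ in at most $An$ variables. Suppose the variables include the coefficients of monic polynomials $d_1,\dots,d_r$. Then there are integers $m_\nu$ and complex numbers $\alpha_\nu$, with $\sum|m_\nu|\leq C(A,r)^n$, such that
\[\sum_{\mathcal V(\F_{q^e})}\mu(d_1)\cdots\mu(d_r)=\sum_\nu m_\nu\alpha_\nu^e\qquad(e\geq1).\]

(ii) If a finite sum $\sum m_\nu\alpha_\nu^e$ is $O(q^{e\beta})$ as $e\to\infty$, then $|\sum m_\nu\alpha_\nu|\leq q^\beta\sum|m_\nu|$.
\end{lemma}

\begin{proof}
(i) Let $\psi$ be a non-trivial additive character of $\F_q$, extended to $\F_{q^e}$ by the trace, and let $G=\sum_{x\in\F_q}\psi(x^2)$. This is non-zero as $p$ is odd. For squarefree $d$ of degree $j$, the Chinese Remainder Theorem and the Hasse-Davenport relation give
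\[\sum_{x\in\F_{q^e}[t]/(d)}\psi(\operatorname{Tr}x^2)=\prod_{P|d}\Big(-(-G)^{e\deg P}\Big)=\mu(d)(-G)^{ej}.\]
Here $\operatorname{Tr}x^2$ is the coefficient of $t^{j-1}$ in the remainder of $x^2d'$ on division by $d$. For each non-constant $d_i$ we introduce as new variables $x$, this quotient and remainder, and polynomials $B_1,B_2\in V_{\deg d_i}$ with $B_1d_i'=1+B_2d_i$. The last two exist, and are then unique, exactly when $d_i$ is squarefree. Up to a power of $(-G)^e$, our sum is now an exponential sum with linear phase over a scheme given by $O_{A,r}(n)$ equations of bounded degree in $O_{A,r}(n)$ variables. By Katz \cite[Theorem 12]{katz}, for bounded degrees the total Betti number of such a sum is at most exponential in the number of variables and equations. The trace formula gives (i).

(ii) Collect equal $\alpha_\nu$ and discard zero terms. The function $\sum m_\nu/(1-\alpha_\nu T)$ has no pole in $|T|<q^{-\beta}$, so every $|\alpha_\nu|\leq q^\beta$.
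\end{proof}

\section{- Two local calculations}

In this section we work over $\F$.

\begin{lemma}\label{normal}
Let $(R,\m)$ be a complete noetherian local $\F$-algebra with residue field $\F$. Let $y\in R[[x]]$ reduce to $y_0$, let $0\neq v\in\F[[x]]$, and let $\rho=x^{\varepsilon+\varepsilon'}$. Here $\varepsilon=1$ if $v(0)=0$, $\varepsilon=0$ otherwise, and $\varepsilon'\in\{0,1\}$. Suppose $W=\rho(y_0'-y_0v'/v)$ has finite order $o$. Then there are an $R$-automorphism $\theta$ of $R[[x]]$, a unit $U$ and a polynomial $b\in\m[x]$ of degree less than $o$ with
\[\theta(v)=Uv,\qquad\theta(y)=U(y_0+b),\qquad b\equiv y-y_0\mod(\m^2,x^o).\]
If $\varepsilon'=1$ then $y_0+b$ has the same constant term as $y$.
\end{lemma}

\begin{proof}
For $\vartheta\in\m R[[x]]$ let $\theta(x)=x+\rho\vartheta$. Then $U=\theta(v)/v$ is a unit congruent to $1+\vartheta\rho v'/v$ modulo $\vartheta^2$. Put $Y(\vartheta)=\theta(y)/U$. For $\eta\in\m^lR[[x]]$ with $l\geq1$ we have
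\[Y(\vartheta+\eta)\equiv Y(\vartheta)+\eta W\mod\m^{l+1}.\]
If $Y(\vartheta)-y_0-b$ has coefficients in $\m^l$, we divide it by $W$, subtract the quotient from $\vartheta$ and add the remainder to $b$. The new error has coefficients in $\m^{l+1}$. Starting from $\vartheta=b=0$, this converges to a solution. If $\varepsilon'=1$ then $\theta$ preserves constant terms and $U(0)=1$.
\end{proof}

Put $S=\{-c_1,\dots,-c_r\}$. For $E\geq1$ let $T_E$ be the variety of triples $(P,\lambda,\alpha)$, where $P$ is monic of degree $E$, $\alpha\notin S$ and $P(0)=\lambda\alpha$.

\begin{lemma}\label{blow}
Let $E<p$. Give each $b\in\{1,\dots,I\}$ a colour $s(b)\in S$, and write $D_s=\prod_{s(b)=s}(t-z_b)$. Let $Y\subset T_E\times\A^I$ be defined by $\lambda\neq0$ and $D_s^k\,|\,P-\lambda s$ for all $s\in S$. Then there is a proper map $\mathcal X\to T_E$ whose part over $\lambda\neq0$ is $Y$, such that $\mathcal X$ is \'etale locally a product $\mathcal X_0\times\A^1$, with $\lambda$ a function on $\mathcal X_0$ and $\alpha$ the coordinate on $\A^1$.
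\end{lemma}

\begin{proof}
\emph{(A) A Jacobian.} Let $f\in\F[t]$ have degree $E'$ with $1\leq E'<p$. Suppose $D_s^k\,|\,f-s$ for all $s$, and $f(z_0)\notin S$. Vary $f$ by $\dot f\in V_{E'}$ and $z_b$ by $\zeta_b$ for $b\geq1$. We claim that the first-order variations of $f(z_0)$ and of the remainders of $f-s$ modulo $D_s^k$, namely
\[\dot f(z_0)\qquad\text{and}\qquad\dot f+k(f-s)\sum_{s(b)=s}\frac{\zeta_b}{t-z_b}\mod D_s^k,\]
can be prescribed arbitrarily. Let $z$ have multiplicity $l\geq1$ in $D_s$ and $o\geq kl$ in $f-s$. If $o=kl$ then, as $p\nmid k$, one $\zeta_b$ controls the coefficient of $(t-z)^{kl-1}$ and affects nothing else. It remains to prescribe $\dot f$ modulo $(t-z_0)\prod(t-z)^{\min(kl,o-1)}$. This divides $(t-z_0)f'\neq0$, so has degree at most $E'$, and the claim follows. In particular $Y$ is smooth.

\emph{(B) The blow-up.} On $Y$ put $f=P/\lambda$, $z_0=0$ and $\kappa=E!$. For $0\leq a,b\leq I$ map $Y$ to projective spaces by
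\begin{equation}\label{maps}
\Big(f^{[l]}(z_a)^{\kappa/l}\Big)_{1\leq l\leq E}\qquad\text{and}\qquad\Big(1:(z_a-z_b)^\kappa f^{[l]}(z_a)^{\kappa/l}\Big)_{1\leq l\leq E}.
\end{equation}
Let $\mathcal X$ be the normalisation of the closure of their joint graph over $T_E\times\A^I$. It is proper over $T_E$, since the $z_b$ are roots of monic polynomials, and it equals $Y$ over $\lambda\neq0$.

Let $R$ be the completed local ring of $\mathcal X$ at a closed point. It is a normal domain, say with fraction field $\mathbb K$, and $\lambda\neq0$ in $R$. The first maps in \eqref{maps} extend over $R$. So, after passing to the integral closure $(R',\m')$ of $R$ in a finite extension of $\mathbb K$, we find non-zero $\rho_a$ in that extension such that
\[\phi_a(x):=f(z_a+\rho_ax)=\sum_l\phi_{a,l}x^l\]
lies in $R'[x]$ and has non-constant reduction, of degree $E_a$ say. The leading coefficient shows that $\rho_a\in R'$.

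The second maps show that either $(z_a-z_b)/\rho_a\in R'$ or $\rho_a/(z_a-z_b)\in\m'$. In the first case a comparison of $\phi_a$ and $\phi_b$ shows that $\rho_b/\rho_a$ is a unit. So the first case defines an equivalence relation, whose classes we call \emph{clusters}. We choose a representative $a$ of each cluster and take $\rho_b=\rho_a$ throughout it.

\emph{(C) Moving one cluster at a time.} For a representative $a$ and $1\leq l\leq E_a$ put
\[g_{a,l}(t)=\rho_a^l\sum_{i\geq l}f^{[i]}(z_a)(t-z_a)^{i-l}.\]
Then $g_{a,l}(z_a+\rho_ax)=\sum_{i\geq l}\phi_{a,i}x^{i-l}$, and these reduce to a basis of $V_{E_a}$. If $b$ lies in another cluster, put $Z=(z_b-z_a+\rho_bx)/\rho_a$. Then $Z^{-1}\in\m'R'[[x]]$, so
\[g_{a,l}(z_b+\rho_bx)=Z^{-l}\Big(\phi_b(x)-\sum_{i<l}\phi_{a,i}Z^i\Big)\]
reduces to zero. With a new variable $\tau$ we now seek
\[\tilde f=f+\sum\gamma_{a,l}\,g_{a,l},\qquad\tilde z_b=z_b+\rho_b\zeta_b\quad(b\geq1),\qquad\gamma_{a,l},\zeta_b\in\tau R'[[\tau]],\]
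such that $\tilde f(0)=\alpha+\tau$ and the divisibility conditions defining $Y$ hold. We write these conditions cluster by cluster, in the coordinates $x$. They are polynomial equations over $R'$, and their Jacobian modulo $\m'$ is block diagonal, with each block surjective by (A). Set enough of the unknowns to zero to make the Jacobian invertible. Then there is a unique solution.

In the unknowns $\rho_a^l\gamma_{a,l}$ and $\rho_b\zeta_b$ the same equations are, up to scalars, defined over $\mathbb K$. So $\tilde f$ and the $\tilde z_b$ are defined over $\mathbb K[[\tau]]$.

\emph{(D) The product structure.} We use $\mathbb K[[\tau]]\cap R'[[\tau]]=R[[\tau]]$. It shows that $\lambda\tilde f$, which is monic, and the $\tilde z_b$ are defined over $R[[\tau]]$. Put $\tilde z_0=0$. Each $\tilde f(\tilde z_b+\rho_bx)$ has coefficients in $R'[[\tau]]$. Within a cluster $(\tilde z_a-\tilde z_b)/\rho_a\in R'[[\tau]]$, and between clusters $(\tilde z_a-\tilde z_b)/(z_a-z_b)$ is a unit. So the coordinates \eqref{maps} of the new point, scaled as they were for $\tau=0$, lie in $R[[\tau]]$ and include a unit.

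Since $R[[\tau]]$ is normal, we obtain a map from its spectrum to $\mathcal X$. This is a local homomorphism $R\to R[[\tau]]$ which is the identity modulo $\tau$, fixes $\lambda$, and sends $\alpha$ to $\alpha+\tau$.

We conclude by an argument of Zariski. Let $\alpha_0\in\F$ be the value of $\alpha$ at our point and let $R_0=R/(\alpha-\alpha_0)$. The induced map $R\to R_0[[\tau]]$ sends $\alpha-\alpha_0$ to $\tau$, so is surjective by completeness. It sends $(\alpha-\alpha_0)^ly$, where $y\notin(\alpha-\alpha_0)$, to a series with non-zero coefficient of $\tau^l$, so it is also injective. Thus $R\cong R_0[[\alpha-\alpha_0]]$ over $\F[\lambda,\alpha]$. By Artin \cite[Corollary 2.6]{artin}, points of schemes of finite type over $\F[\lambda,\alpha]$ with isomorphic completed local rings have a common \'etale neighbourhood.
\end{proof}

\section{- From a generic class to every class}

In sums over $\mathbf d$, each $d_i$ is monic of degree $j_i$ and coprime to $Q$, and $\mu(\mathbf d)=\mu(d_1)\cdots\mu(d_r)$. Let $\sigma(\mathbf d)$ be the density of the polynomials $f$ with $d_i^k\,|\,f+h_i$ for all $i$. Put
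\[S_{\mathbf j}(a)=\sum_{\mathbf d}\mu(\mathbf d)\,\#\{f\in f_a+QV_m:\ d_i^k\,|\,f+h_i\text{ for all }i\},\qquad M_{\mathbf j}=H\sum_{\mathbf d}\mu(\mathbf d)\sigma(\mathbf d).\]
These make sense over every $\F_{q^e}$. In this section all $j_i\leq n/k$ and $L:=kJ-m\geq1$.

We use $\ell$-adic sheaves, for a prime $\ell>\max(n,p)$. A complex $\mathcal F$ has \emph{level} $\beta$ if the support of each $\mathcal H^i\mathcal F$ has dimension at most $\beta-i$. This is the condition $\mathcal F\in{}^pD^{\leq\beta}$. Over a trait we write $\Psi$ and $\Phi$ for nearby and vanishing cycles. We need the following standard facts.
\begin{itemize}
\item[(a)] The Fourier transform on $\A^N$, taken without a shift, raises level by at most $N$ \cite[1.3.2.3]{laumon}.
\item[(b)] If $\mathcal F$ has level $\beta$ on the generic fibre then $\Psi\mathcal F$ has level $\beta$ \cite[4.4.2]{bbd}.
\item[(c)] If $\mathcal F$ has level $\beta$ and $\dim Z\leq s$ then $H^i_c(Z,\mathcal F)=0$ for $i>\beta+s$. Indeed $H_c^a(Z,\mathcal H^b\mathcal F)\neq0$ requires $a\leq2\min(s,\beta-b)$.
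\item[(d)] $\Phi$ is zero on a constant family, that is, on a sheaf pulled back from a variety over $\F$ to its product with the trait \cite[Th.\ finitude, 2.16]{sga}.
\item[(e)] $\Phi$ commutes with proper direct images and smooth inverse images. Regular morphisms are limits of smooth ones by Popescu's theorem \cite[Tag 07GC]{stacks}, so $\Phi$ commutes with them too, and in particular with passage to a completed local ring. (Here one works modulo powers of $\ell$.)
\end{itemize}

On the space $\B\times V_m$ of polynomials $f$, the equations $(f+h_i)^{[l]}(z)=0$ for $0\leq l<k$ define a finite scheme. Let $\mathcal G_i$ be the direct image of its constant sheaf. The stalk of $\mathcal G_i$ has the roots of $f+h_i$ of multiplicity at least $k$ as a basis, and
\[\det(1-T\operatorname{Frob}|\mathcal G_i)=\prod_{P^k|f+h_i}(1-T^{\deg P}).\]
Let $K=\bigotimes_i\bigwedge^{j_i}\mathcal G_i$, extended by zero to $\B\times\mathbb P^m$, and let $\pi$ be the projection to $\B$. Then $R\pi_*K$ has trace function $(-1)^JS_{\mathbf j}(a)$.

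\begin{lemma}\label{fourier}
There is a distinguished triangle $\mathcal E\to R\pi_*K\to\mathcal M\to$ on $\B$, where $\mathcal M$ is geometrically constant with trace $(-1)^JM_{\mathbf j}$, each $\mathcal H^i\mathcal E$ has weights at most $i$, and $\mathcal E$ has level $N+\gamma$ with
\[\gamma=\max(m/k,\ 2J-N)+O(1).\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ parametrise the following data: for each $i$, an ordered set of $j_i$ distinct points of $\A^1\setminus\W$, with monic polynomial $d_i$; and a class $f_0$ modulo $d^k$, where $d=d_1\cdots d_r$, such that $d_i^k\,|\,f_0+h_i$. The $d_i$ share roots only at zeros of $v$, so the fibres of $\mathcal C$ over $d$ have dimension $O(1)$. The product of the symmetric groups on $j_i$ letters acts, and we take sign-isotypic parts throughout.

Write $[\,\cdot\,]$ for the coefficient of $1/t$ in an expansion at infinity, and a bar for an inverse modulo the denominator. The class $f_0$ contains a member of $f_a+QV_m$, necessarily unique, exactly when $[\xi(f_0-f_a)\overline Q/d^k]=0$ for all $\xi\in V_L$. So $R\pi_*K$ is the sign part of the direct image with compact supports of the Artin-Schreier sheaf with this phase, from $V_L\times\mathcal C\times\B$ to $\B$, shifted and twisted by $[2L](L)$. Let $\mathcal E$ come from $\xi\neq0$ and $\mathcal M$ from $\xi=0$. The statement on weights is Deligne's theorem \cite[3.3.1]{deligne}.

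We have $\overline Q/d^k+\overline{d^k}/Q\equiv1/(Qd^k)$ modulo polynomials, and $\xi a/(Qd^k)$ has degree at most $-2$. So the phase is $[\xi\overline{d^k}a/Q]$ plus a term independent of $a$. Therefore $\mathcal E[-2L](-L)$ is the restriction to $\B$ of the Fourier transform of a summand of $R\Xi_!\mathcal L$, where $\mathcal L$ has rank one and
\[\Xi:(V_L\setminus0)\times\mathcal C\to V_N,\qquad\Xi=\xi\overline{d^k}\bmod Q.\]
Let $\Delta$ be the dimension of the fibre product of $\Xi$ with itself. The fibres of dimension at least $i/2$ lie over a set of dimension at most $\Delta-i$, so $R\Xi_!\mathcal L$ has level $\Delta$. By (a), $\mathcal E$ has level $N+\Delta-2L$. Lemma \ref{cong} gives $\Delta-2L\leq\max(J-L/2,2J-N)+O(1)$, and $J-L/2\leq J-L/k=m/k$.
\end{proof}

Put $s_0=\lfloor m/(p-1)\rfloor+\omega$ and suppose for now that $s_0<N$. Over $\F$ the values $a(w)$, $w\in\W$, are coordinates on $V_N$. Choose a linear map $\Pi:V_N\to\A^{N-s_0}$ any $N-s_0$ of whose columns are independent in these coordinates, for example a Vandermonde matrix. Fix $a_0\in\B(\F)$. Map the trait $\Spec\F[[\tau]]$ to $\A^{N-s_0}$, sending its closed point to $\Pi(a_0)$ and its generic point to the generic point. We form $\Psi$ and $\Phi$ after base change to this trait.

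\begin{lemma}\label{acyclic}
The complex $\Phi K$ vanishes at every non-degenerate closed point of $\{a_0\}\times\mathbb P^m$.
\end{lemma}

\begin{proof}
By (e) we may pass to the affine cone with coordinates $(a,g,\lambda)$, and then to its completed local ring $R$ at the point $(a_0,g_0,\lambda_0)$ in question. Over $R$ each $\mathcal G_i$ is a direct sum of pieces indexed by $z\in\Sigma$. So $K$ is a direct sum of tensor products of local factors, one for each $z$. The factor at $z$ depends only on the ideals generated in $R[[x]]$ by the Hasse derivatives of $F_i$ of order below $k$. These ideals are unchanged on multiplying $F_i$ by a unit, and their formation commutes with $R$-automorphisms of $R[[x]]$.

Apply Lemma \ref{normal} at each $z\in\Sigma$, with $\varepsilon'=1$ exactly when $z\in\W^+$. The factor at $z$ is then the one belonging to the $y_0+b_z+\lambda c_iv$, and so depends only on $\lambda$ and $b_z$. For $z\in\W^+$ the constant term of $b_z$ is determined by $\lambda$ and, if $z$ is finite, by $a(z)$. Apart from this, $b_z$ has $\nu_z$ coefficients, which we call free.

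To first order in $g$, the free coefficients are equivalent to the first $\nu_z$ Taylor coefficients of $g-g_0$ at $z$. Since $\sum\nu_z\leq m$, these can be prescribed independently. So $a$, $\lambda$ and the free coefficients define a regular morphism from $\Spec R$ to an affine space, and $K$ is the inverse image of a sheaf on an \'etale neighbourhood $\mathcal N$ in that space. By (e) it suffices to work on $\mathcal N$.

If $\lambda_0\neq0$ then $\Sigma$ avoids $\W$, the sheaf on $\mathcal N$ does not involve $a$, and (d) applies.

Suppose $\lambda_0=0$, so that $y_0=Qg_0$. Call $w\in\W$ \emph{good} if $v(w)\neq0$ and $E_w:=\ord_wy_0<p$. At most $s_0$ points of $\W$ are not good. At a good point we may arrange, before applying Lemma \ref{normal}, that $v=1$ and $y_0=x^{E_w}$; for this we divide by $v$ and change the local coordinate. Then $P_w=y_0+b_w$ is monic of degree $E_w$, and
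\[P_w(0)=\lambda\alpha_w,\qquad\alpha_w=\frac{a(w)+u(w)}{v(w)}\notin S,\]
with the original $v$ in the last fraction. So the factor at $w$ comes from $T_{E_w}$. On $\lambda\neq0$ it is the sign part of the direct image of the constant sheaf on a variety $Y$ as in Lemma \ref{blow}, because alternating functions vanish on tuples with a repeated entry.

Let $\mathcal N_0$ carry $\lambda$ and all the coordinates that do not belong to good points, and let $\mathcal F_0$ be the tensor product of the corresponding factors. It is zero on $\lambda=0$. Each tensor product making up our sheaf is now a direct summand of the proper direct image of $\mathcal F_0$ from the fibre product, over the $\lambda$-line, of $\mathcal N_0$ and the varieties $\mathcal X$ of Lemma \ref{blow}. By that lemma the fibre product is \'etale locally $\mathcal N_1\times\A^{N'}$. Here the $a(w)$ with $w$ good are the coordinates on $\A^{N'}$, while the sheaf and the other $a(w)$ come from $\mathcal N_1$.

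Since $N'\geq N-s_0$, the map $\Pi$ is surjective on $\A^{N'}$. After a linear change of coordinates on $\A^{N'}$ and a translation depending on $\mathcal N_1$, it is therefore the projection onto a factor. Now (d) and (e) finish the proof.
\end{proof}

\begin{lemma}\label{main}
For every $a\in\B(\F_q)$ we have
\[S_{\mathbf j}(a)-M_{\mathbf j}\ll C^nH^{2/p}\big(H^{1/2k}+q^{J-N/2}\big).\]
\end{lemma}

\begin{proof}
We claim that the stalk $\mathcal E_a$ has no cohomology above degree
\[\beta=s_0+\max(\gamma,\ \delta+s_1+1).\]
If $s_0\geq N$ this is immediate from Lemma \ref{fourier}. Otherwise take $a_0=a$ and consider the triangle
\[\mathcal E_a\to(\Psi\mathcal E)_a\to(\Phi\mathcal E)_a\to.\]
On the generic fibre of $\Pi$ the complex $\mathcal E$ has level $\gamma+s_0$. By (b) the middle term therefore lies in degrees at most $\gamma+s_0$.

Since $\Pi$ is smooth we have $\Phi\mathcal M=0$, so the last term is $R\Gamma(\{a\}\times\mathbb P^m,\Phi K)$. By Lemma \ref{dim} (i), $K$ has level $\delta+s_0$ on both fibres over the trait, and hence so has $\Phi K$. By Lemmas \ref{acyclic} and \ref{dim} (ii), its support in $\{a\}\times\mathbb P^m$ has dimension at most $s_1$. So by (c) the last term lies in degrees at most $\delta+s_0+s_1$, and the claim follows.

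By the bound on weights, the difference $S_{\mathbf j}(a)-M_{\mathbf j}$ formed over $\F_{q^e}$ is $O(q^{e\beta/2})$, with a constant independent of $e$. Both $S_{\mathbf j}(a)$ and $q^{eL}M_{\mathbf j}$ are sums as in Lemma \ref{gauss} (i), with $A$ depending only on $k$ and $r$. For the variables take $g$ (respectively $f_0\in V_{kJ}$), the $d_i$, the cofactors of the $d_i^k$, and the polynomials expressing the inverse of each $d_i$ modulo $Q$. Lemma \ref{gauss} (ii) now gives $|S_{\mathbf j}(a)-M_{\mathbf j}|\leq C^nq^{\beta/2}$.

Finally $\delta\leq m/k+O(1)$, because $kJ>m$ and $p>k$, and $s_0+s_1\leq4m/p+O(1)$.
\end{proof}

\section{- Proof of theorem}

The sum $\sum_{d^k|f}\mu(d)$ detects $k$-free polynomials, and in our progression every $f+h_i$ is coprime to $Q$. So the number of tuples is $\sum_{\mathbf j}S_{\mathbf j}(a)$, and these terms vanish unless all $j_i\leq n/k$.

For squarefree $d_i$, the density $\sigma(\mathbf d)$ is either $0$ or $|\operatorname{lcm}(d_1,\dots,d_r)|^{-k}$, and in the second case $(d_i,d_l)\,|\,v$ for $i\neq l$. Therefore
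\begin{equation}\label{M}
M_{\mathbf j}\ll q^{m-(k-1)J},
\end{equation}
even with absolute values inside the sum. By multiplicativity and inclusion-exclusion at each prime,
\[\sum_{\mathbf j}M_{\mathbf j}=H\prod_{P\nmid Q}\left(1-\frac{R_P}{|P|^k}\right),\qquad\text{so that}\qquad E_X(Q,a)=\sum_{\mathbf j}\big(S_{\mathbf j}(a)-M_{\mathbf j}\big).\]
Put $J_0=(m+N/2)/k\leq n/k$, which is chosen so that
\[q^{J_0-N/2}=q^{m-(k-1)J_0}=H^{1/k}|Q|^{-(k-1)/2k}=:Z.\]

If $J\leq m/k$ then the progression covers the classes modulo $(d_1\cdots d_r)^k$ equally often, and so $S_{\mathbf j}(a)=M_{\mathbf j}$.

By Lemma \ref{main}, the at most $(n+1)^r$ terms with $m/k<J\leq J_0$ contribute
\[\ll C^nH^{2/p}(H^{1/2k}+Z).\]

Now let $J>J_0$. By Lemma \ref{dim} (i), the sum $S_{\mathbf j}(a)$ formed over $\F_{q^e}$ is $O(q^{e\delta})$ with a constant independent of $e$. So Lemma \ref{gauss} gives
\[|S_{\mathbf j}(a)|\leq C^nq^\delta\ll C^n(Z+H^{1/p}).\]
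At most $(n+1)^r$ of these terms are non-zero, and by \eqref{M} the $M_{\mathbf j}$ with $J>J_0$ total $\ll n^rZ$.

Adding the three ranges proves the first bound of the theorem. For the second, $|Q|\geq X^{1/k}$ means $m\leq(k-1)N$, that is, $Z\leq H^{1/2k}$. And $C^nH^{2/p}\leq X^\epsilon$ as soon as $p\geq\max(4/\epsilon,C^{2/\epsilon})$. \hfill$\square$

\end{document}
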